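\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.3cm,2.3cm}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Ec}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Pp}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Ecsq}[2]{\mathbb{E}\left[#1\,\middle|\,#2\right]}
\newcommand{\MAST}{\mathrm{MAST}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof of the $n^{1/2-\eps}$ bound for maximum agreement subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
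\maketitle

\begin{abstract}
We give a short proof of a theorem of Budzinski and S\'enizergues: for some $\eps>0$, with high probability, two independent uniform binary trees with $n$ labelled leaves have no common subtree with $n^{1/2-\eps}$ leaves. The proof is an induction on $n$ for a single moment and involves only finite trees. It allows one of the two trees to be arbitrary, and gives $\eps=10^{-37}$. We also show that this theorem implies their result on H\"older homeomorphisms between Brownian trees.
\end{abstract}

\section{Introduction}

\paragraph{Maximum agreement subtree.}
Consider two binary trees $t$ and $t'$ whose leaves are labelled by $[n]=\{1,\dots,n\}$. They \emph{agree} on a set $S\subset[n]$ if the leaves with labels in $S$ span the same labelled tree in both (see Section~\ref{subsec:trees}). We write $\MAST(t,t')$ for the largest size of such a set. This measure of similarity comes from phylogenetics~\cite{FG85}, and is an analogue for trees of the longest increasing subsequence of a permutation.

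\paragraph{The case of uniform trees.}
Let $T_n$ and $T'_n$ be independent and uniform among such trees. A first moment computation of Bryant, McKenzie and Steel~\cite{BMS03} shows that $\MAST(T_n,T'_n)$ is at most of order $\sqrt n$. Lower bounds on its expectation were proved with exponent $1/8$ by Bernstein et al.~\cite{Ber15}, then $0.366$ by Aldous~\cite{Ald22} and $0.4464$ by Khezeli~\cite{Khe22}. For two random labellings of the same tree, Misra and Sullivant~\cite{MS19} showed that the order is exactly $\sqrt n$. Aldous~\cite{Ald22} conjectured that the exponent is smaller for independent trees, and Budzinski and S\'enizergues proved this in~\cite[Theorem~1]{BS24}. A recent account of related problems can be found in~\cite{AABDK26}. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Budzinski--S\'enizergues]\label{thm:mast}
There is a constant $\eps\in(0,\frac12)$ such that
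\[ \Pp{\MAST(T_n,T'_n)<n^{1/2-\eps}}\xrightarrow[n\to\infty]{}1. \]
\end{theorem}

The argument below gives $\eps=10^{-37}$, against $10^{-338}$ in~\cite{BS24}. It also gives a polynomial rate of convergence and the corresponding bound on the expectation (Section~\ref{subsec:constants}).

To our knowledge, the proof in~\cite{BS24} is the only earlier one. It couples $T_n$ and $T'_n$ with two Brownian trees and extends a common subtree to a homeomorphism between them. A multiscale exploration shows that every homeomorphism distorts masses at a positive proportion of the scales, and a martingale argument shows that these distortions accumulate. The result then follows from a square root bound which holds simultaneously in all pairs of regions. Our proof of Theorem~\ref{thm:mast} uses none of these steps, nor the first moment bound. Its tools are the Dirichlet integral and H\"older's inequality.

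\paragraph{H\"older homeomorphisms.}
A second result~\cite[Theorem~2]{BS24} was derived there from the same multiscale analysis. We will see that it is a consequence of Theorem~\ref{thm:mast}.

\begin{theorem}[Budzinski--S\'enizergues]\label{thm:holder}
Let $\eps$ be as in Theorem~\ref{thm:mast}. Almost surely, two independent Brownian trees admit no $(1-\eps)$-H\"older homeomorphism from one onto the other.
\end{theorem}

\paragraph{A moment bound.}
Both theorems come from the next statement, in which the second tree is deterministic. We denote by $\Bb_n$ the set of binary trees with leaves labelled by $[n]$.

\begin{proposition}\label{prop:moment}
There are an integer $q\geq1$ and a constant $K$ such that, for all $n\geq1$ and all $t\in\Bb_n$,
\[ \Ec{\MAST(T_n,t)^{2q+1}}\leq Kn^q. \]
\end{proposition}

\paragraph{Ideas of the proof of Proposition~\ref{prop:moment}.}
We add to $T_n$ a fixed number $k$ of extra leaves. They cut it into $d=2k-3$ uniform trees, which contain proportions close to $X_1,\dots,X_d$ of the labels, where $X$ is a Dirichlet vector. A common subtree tells us where to add the same leaves to $t$, and this cuts $t$ into $d$ regions with some proportions $y_1,\dots,y_d$. The $j$-th regions of the two trees share about $nX_jy_j$ labels. If a square root bound holds in each region, it therefore holds in the whole tree with an extra factor $\sum_j\sqrt{X_jy_j}\leq1$.

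This factor is close to $1$ only if $X$ is close to $y$. Now $X$ has $2k-4$ degrees of freedom, whereas $y$ has only $k$, one for each added leaf. It follows that the probability that some $y$ is within $1/N$ of $X$ is bounded by a power of $1/N$ whose exponent grows with $k$. We also have to pay for not knowing the regions of $t$ in advance. H\"older's inequality lets us do so one region at a time, so the price is a power of $N$ whose exponent does \emph{not} depend on $k$. For large $k$ the gain exceeds the price, and the induction closes.

Two of these ingredients are borrowed. Cutting at marked leaves and recursing on the shared labels is the method of Aldous~\cite{Ald94,Ald22}, who used it for his lower bound. The sum $\sum_j\sqrt{X_jy_j}$, and the idea of comparing the random masses of one tree with a deterministic count of the choices in the other, come from~\cite{BS24}. What we add is the count of degrees of freedom and the moment induction, thanks to which one scale is enough.

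\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} collects elementary facts about trees with extra leaves. We prove Proposition~\ref{prop:moment} in Section~\ref{sec:moment} and deduce the two theorems in Section~\ref{sec:main}. Section~\ref{sec:discussion} contains the numerical values and a few remarks.

\section{Definitions and preliminaries}\label{sec:prelim}

\subsection{Labelled trees, marks and regions}\label{subsec:trees}

Let $I$ be a finite set with $\#I\geq2$. A \emph{tree on $I$} is an unrooted tree whose vertices have degree $1$ or $3$ and whose leaves are labelled bijectively by $I$, considered up to isomorphism. It has $2\#I-3$ edges. If $\#I\leq1$, we agree that there is a single tree on $I$. For a tree $u$ on $I$ and $J\subset I$, the \emph{restriction} $u|_J$ is the union of the paths between the leaves of $J$, with the vertices of degree $2$ suppressed. Each edge of $u|_J$ thus corresponds to a path of $u$. Two trees $u,u'$ agree on $S$ if $u|_S=u'|_S$, and they then agree on every subset of $S$.

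To \emph{graft} a leaf on an edge is to subdivide this edge and attach the leaf to the new vertex. For $i\notin I$, grafting gives a bijection between the edges of $u$ and the trees on $I\cup\{i\}$ whose restriction to $I$ is $u$. Hence there are $(2m-5)!!$ trees on a set of size $m\geq2$, where $(-1)!!=1$, and \emph{the restriction of a uniform tree to a fixed set is uniform}.

We fix an integer $k\geq100$, and set $d=2k-3$ and $\Mm=\{-1,\dots,-k\}$. The elements of $\Mm$ are the \emph{marks}. For each tree on $\Mm$, we number its edges from $1$ to $d$ once and for all. Let $u$ be a tree on a set $I$ of positive integers. A \emph{marking} of $u$ is a tree $\hat u$ on $I\cup\Mm$ such that $\hat u|_I=u$. The $j$-th edge of $\hat u|_\Mm$ corresponds to a path of $\hat u$. The \emph{region} $R_j(\hat u)$ is the set of labels of the subtrees that hang from the inner vertices of this path. The $d$ regions, some of which may be empty, form a partition of $I$, and
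\begin{equation}\label{eq:restriction}
R_j\left(\hat u|_{J\cup\Mm}\right)=R_j(\hat u)\cap J\qquad\text{for all }J\subset I.
\end{equation}

\begin{lemma}\label{lem:transfer}
Suppose that $u,t\in\Bb_n$ agree on $S$, with $\#S\geq2$. For every marking $\hat u$ of $u$, there is a marking $\hat t$ of $t$ such that $R_j(\hat t)\cap S=R_j(\hat u)\cap S$ for all $j$.
\end{lemma}

\begin{proof}
We graft the marks on $t$ one by one, so that the current tree always agrees with $\hat u$ on the union of $S$ and the marks already placed. In $\hat u$, the next mark is attached to some edge of this common restriction. That edge corresponds to a path of the current tree, and we graft the mark on any edge of this path. At the end $\hat t|_{S\cup\Mm}=\hat u|_{S\cup\Mm}$, and we apply~\eqref{eq:restriction}.
\end{proof}

\subsection{Regions of a uniform tree}

We equip the simplex $\Delta=\{x\in[0,1]^d:\sum_jx_j=1\}$ with the measure $\mathrm dx=\mathrm dx_1\cdots\mathrm dx_{d-1}$, and recall the Dirichlet integral
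\begin{equation}\label{eq:dirichlet}
\int_\Delta\prod_jx_j^{a_j-1}\,\mathrm dx=\frac{\prod_j\Gamma(a_j)}{\Gamma(\sum_ja_j)}\qquad(a_1,\dots,a_d>0).
\end{equation}
Throughout the paper, $X$ is a random point of $\Delta$ with the Dirichlet$(\frac12,\dots,\frac12)$ density
\[ f(x)=\Gamma(d/2)\,\pi^{-d/2}\prod_jx_j^{-1/2}. \]
The following description is classical (compare~\cite{Ald94} and~\cite[Section~2.1]{Ald22}).

\begin{lemma}\label{lem:uniform}
We can construct $T_n$, a marking $\hat T$ of $T_n$ with regions $A_1,\dots,A_d$, and $X$ on the same probability space in such a way that:
\begin{itemize}
\item[(i)] given $X$, the labels of $[n]$ choose their regions independently, and each of them lies in $A_j$ with probability $X_j$;
\item[(ii)] given $X,A_1,\dots,A_d$, each $T_n|_{A_j}$ is a uniform tree on $A_j$.
\end{itemize}
\end{lemma}

\begin{proof}
A tree on $[n]\cup\Mm$ is described bijectively by its restriction to $\Mm$, its regions $A_1,\dots,A_d$ and, for each $j$, the tree which replaces the $j$-th edge of this restriction. The leaves of the latter tree are the elements of $A_j$ and the two ends of the edge, so there are $(2\#A_j-1)!!$ choices for it.

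We build $\hat T$ by choosing its restriction to $\Mm$ uniformly, then independently $X$ and the regions as in (i), and finally the $d$ replacing trees uniformly and independently. By~\eqref{eq:dirichlet}, a given tree with regions of sizes $m_1,\dots,m_d$ is obtained with probability
\[ \frac1{(2k-5)!!}\cdot\frac{\mathbb E\big[\prod_jX_j^{m_j}\big]}{\prod_j(2m_j-1)!!}=\frac1{(2k-5)!!}\cdot\frac1{d(d+2)\cdots(d+2n-2)}. \]
So $\hat T$ is uniform, and so is $T_n:=\hat T|_{[n]}$. Property (ii) holds because $T_n|_{A_j}$ is a restriction of the $j$-th replacing tree.
\end{proof}

We will combine (i) with the following standard bound: if $Z$ is binomial with mean $\lambda$ and $q\geq1$ is an integer, then
\begin{equation}\label{eq:binomial}
\Ec{Z^q}\leq(\lambda+q)^q.
\end{equation}
Indeed, $Z$ is a sum of independent indicators, and conditioning at most $r$ of them to equal $1$ raises its mean by at most $r$. Expanding $Z^r$, we get $\Ec{Z^{r+1}}\leq(\lambda+r)\Ec{Z^r}$.

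\subsection{Regions of a fixed tree}

We say that $t\in\Bb_n$ is \emph{ordered} if it can be drawn in the plane so that a walk around it meets the leaves in the cyclic order $1,\dots,n$. Every tree becomes ordered after a suitable relabelling. We identify the label $i$ with the arc $(\frac{i-1}n,\frac in]$ of the circle $\mathbb R/\mathbb Z$, so that a set $R\subset[n]$ has length $\#R/n$. All our arcs are half-open in this way, and we count the empty set and the whole circle as arcs.

\begin{lemma}\label{lem:arcs}
If $t$ is ordered, then every region of every marking of $t$ is a disjoint union of two arcs.
\end{lemma}

\begin{proof}
A marking is obtained by grafting $k$ leaves, which can be added to the drawing of $t$. A region consists of the leaves hanging on the left of some path and of those hanging on its right. The walk around the tree visits the leaves of each of these two groups consecutively.
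\end{proof}

\section{Proof of Proposition~\ref{prop:moment}}\label{sec:moment}

\subsection{Counting degrees of freedom}

For $t\in\Bb_n$ and $x\in\Delta$, we set
\[ \rho_t(x)=\max_{\hat t}\ \sum_{j=1}^d\sqrt{x_j\cdot\frac{\#R_j(\hat t)}n}, \]
where $\hat t$ runs over the markings of $t$. By the Cauchy--Schwarz inequality, $\rho_t(x)\leq1$.

\begin{lemma}\label{lem:dimension}
There is a constant $c_k$, depending only on $k$, such that for all integers $n\geq N\geq k$ and all ordered $t\in\Bb_n$,
\[ \Pp{\rho_t(X)\geq1-N^{-2}}\leq c_k\,N^{-(k-4)/3}. \]
\end{lemma}

\begin{proof}
Let $G$ be the set of labels whose arcs contain one of the points $\frac1N,\frac2N,\dots,\frac NN$. Since $n\geq N$, we have $\#G=N$. To a marking $\hat t$ of $t$ we associate the vectors $y,z\in\Delta$ given by
\[ y_j=\frac{\#R_j(\hat t)}n,\qquad z_j=\frac{\#(R_j(\hat t)\cap G)}N. \]
An arc of length $\ell$ contains $N\ell$ of the $N$ points, up to an error of at most $1$. So $|y_j-z_j|\leq2/N$ by Lemma~\ref{lem:arcs}. By~\eqref{eq:restriction}, the vector $z$ is determined by $\hat t|_{G\cup\Mm}$, which is obtained from the fixed tree $t|_G$ by $k$ successive grafts. Hence $z$ takes at most $(2N+2k)^k\leq(4N)^k$ values as $\hat t$ varies.

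Let $E=\{x\in\Delta:\rho_t(x)\geq1-N^{-2}\}$. If $x\in E$ and $\hat t$ attains the maximum in $\rho_t(x)$, then
\[ \sum_j\left(\sqrt{x_j}-\sqrt{y_j}\right)^2=2-2\rho_t(x)\leq2N^{-2}. \]
Thus $|x_j-y_j|\leq2|\sqrt{x_j}-\sqrt{y_j}|\leq3/N$, and $|x_j-z_j|\leq5/N$ for all $j$. So $E$ is covered by $(4N)^k$ cubes of side $10/N$. As $\Delta$ has dimension $2k-4$,
\[ \int_E\mathrm dx\leq(4N)^k(10/N)^{2k-4}\leq400^kN^{4-k}. \]
By H\"older's inequality, $\int_Ef\leq(\int_\Delta f^{3/2})^{2/3}(\int_E\mathrm dx)^{1/3}$. This proves the lemma with
\begin{equation}\label{eq:ck}
c_k^3=400^k\Big(\int_\Delta f^{3/2}\Big)^2,
\end{equation}
which is finite by~\eqref{eq:dirichlet} with $a_j=\frac14$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
Since $(k-4)/3\geq32$, we can fix an integer $N\geq5d^2$ such that
\begin{equation}\label{eq:choiceN}
e^2d\,N^{28}\left(e^{-2N}+c_kN^{-(k-4)/3}\right)\leq\frac12.
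\end{equation}
We set $q=N^3$ and $L=N^7$, so that $d\sqrt{5/L}\leq1/q$. Let
\[ K_n=\max_{1\leq m\leq n}\ \max_{t\in\Bb_m}\ m^{-q}\,\Ec{\MAST(T_m,t)^{2q+1}}\in[1,\infty). \]
We will prove that for all $n\geq qL$ and $t\in\Bb_n$,
\begin{equation}\label{eq:goal}
\Ec{\MAST(T_n,t)^{2q+1}}\leq\tfrac12K_nn^q.
\end{equation}
This gives $K_n\leq\max(K_{n-1},K_n/2)$, hence $K_n=K_{n-1}$ for all $n\geq qL$. So $(K_n)$ is bounded, which is the proposition.

Fix $n\geq qL$ and $t\in\Bb_n$. The law of $T_n$ is invariant under relabelling, so we may assume that $t$ is ordered. Let $\hat T$, $X$ and $A_1,\dots,A_d$ be as in Lemma~\ref{lem:uniform}.

\medskip\noindent\emph{Step 1: a fixed set of labels.}
For $C\subset[n]$ and $1\leq j\leq d$, we write
\[ M_j(C)=\MAST\left(T_n|_{A_j\cap C},\,t|_{A_j\cap C}\right),\qquad w_j(C)=X_j\,\#C+q. \]
Let $C$ be deterministic. Given $X,A_1,\dots,A_d$, the tree $T_n|_{A_j\cap C}$ is uniform and the tree $t|_{A_j\cap C}$ is fixed. Given $X$ only, their size $\#(A_j\cap C)$ is binomial with mean $X_j\#C$. By the definition of $K_n$ and~\eqref{eq:binomial},
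\begin{equation}\label{eq:onepiece}
\Ecsq{M_j(C)^{2q+1}}{X}\leq K_n\,\Ecsq{\big(\#(A_j\cap C)\big)^q}{X}\leq K_n\,w_j(C)^q.
\end{equation}

\medskip\noindent\emph{Step 2: rounding the regions of $t$.}
There are at most $L^2$ arcs whose endpoints are multiples of $1/L$. For each union of two such arcs, consider the set of labels contained in it, and let $\Cc$ be the family of these sets. It is deterministic, and $\#\Cc\leq L^4=N^{28}$.

Let $S$ be a largest set on which $T_n$ and $t$ agree; note that $\#S\geq2$. Lemma~\ref{lem:transfer} provides a marking $\hat t$ of $t$ such that $S\cap A_j\subset R_j(\hat t)$ for all $j$. By Lemma~\ref{lem:arcs}, the region $R_j(\hat t)$ consists of two arcs. Rounding their four endpoints outwards, we find $C_j\in\Cc$ with
\[ R_j(\hat t)\subset C_j\qquad\text{and}\qquad\#C_j\leq\#R_j(\hat t)+4n/L. \]
The two trees agree on $S\cap A_j\subset A_j\cap C_j$, so $\#S\leq\sum_jM_j(C_j)$. Since $q\leq n/L$, we also have $w_j(C_j)\leq X_j\#R_j(\hat t)+5n/L$, and therefore
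\begin{equation}\label{eq:weights}
\sum_j\sqrt{w_j(C_j)}\leq\sqrt n\left(\rho_t(X)+d\sqrt{5/L}\right)\leq\sqrt n\left(\rho_t(X)+\frac1q\right).
\end{equation}

\medskip\noindent\emph{Step 3: H\"older's inequality.}
Using H\"older's inequality with exponents $\frac{2q+1}{2q}$ and $2q+1$, and then~\eqref{eq:weights}, we get
\begin{align*}
(\#S)^{2q+1}&\leq\Big(\sum_j\sqrt{w_j(C_j)}\Big)^{2q}\ \sum_j\frac{M_j(C_j)^{2q+1}}{w_j(C_j)^q}\\
&\leq n^q\left(\rho_t(X)+\frac1q\right)^{2q}\ \sum_{j=1}^d\sum_{C\in\Cc}\frac{M_j(C)^{2q+1}}{w_j(C)^q}.
\end{align*}
The random sets $C_j$ no longer appear in the last line. The double sum has at most $dN^{28}$ terms, and by~\eqref{eq:onepiece} each of them has conditional expectation at most $K_n$ given $X$. Together with the inequality $s\leq e^{s-1}$, this yields
\[ \Ec{\MAST(T_n,t)^{2q+1}}\leq K_nn^q\cdot e^2d\,N^{28}\cdot\Ec{e^{-2q(1-\rho_t(X))}}. \]
The variable in the last expectation is always at most $1$, and it is at most $e^{-2N}$ when $\rho_t(X)<1-N^{-2}$. By Lemma~\ref{lem:dimension}, this expectation is at most $e^{-2N}+c_kN^{-(k-4)/3}$. Now~\eqref{eq:goal} follows from~\eqref{eq:choiceN}.
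\end{proof}

\section{Proofs of the main results}\label{sec:main}

\subsection{Maximum agreement subtree}

\begin{proof}[Proof of Theorem~\ref{thm:mast}]
We condition on $T'_n$ and apply Proposition~\ref{prop:moment} and Markov's inequality:
\begin{equation}\label{eq:markov}
\Pp{\MAST(T_n,T'_n)\geq n^{1/2-\eps}}\leq Kn^{q-(2q+1)(1/2-\eps)}=Kn^{-1/2+(2q+1)\eps}.
\end{equation}
This tends to $0$ for every $\eps<\frac1{4q+2}$.
\end{proof}

\subsection{H\"older homeomorphisms}

This subsection plays no role in the proof of Theorem~\ref{thm:mast}. Let $\mathbf e$ be a normalized Brownian excursion. The Brownian tree $\Tt$ is the quotient of $[0,1]$ by the pseudo-distance $\mathbf e_r+\mathbf e_s-2\min_{[r,s]}\mathbf e$ (for $r\leq s$), equipped with the image $\mu$ of the Lebesgue measure. We use the following description of its marginals, due to Aldous~\cite{Ald93} (see also~\cite[Theorem~2.11]{LG05}, where the root plays the role of one of the points).

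\begin{itemize}
\item[(a)] Almost surely, $m\geq3$ independent points with law $\mu$ are the leaves of a binary subtree of $\Tt$. The labelled shape of this subtree is uniform in $\Bb_m$. Given the shape, its $2m-3$ edge lengths have a density proportional to $se^{-2s^2}$, where $s$ is their sum.
\end{itemize}

We call \emph{branch} a connected component of the complement of a point of $\Tt$. We need two facts about branches, valid for every fixed $a>1$.

\begin{itemize}
\item[(b)] With probability tending to $1$ as $m\to\infty$, the tree $\Tt$ contains $m$ disjoint branches of diameter at least $m^{-a/2}$.
\item[(c)] Almost surely, there is $c>0$ such that $\mu(D)\geq c\,\diam(D)^{2a}$ for every branch $D$.
\end{itemize}

For (b), apply (a) to $2m$ points. Each edge length is distributed as $B\sqrt{Y/2}$, where $B\sim\mathrm{Beta}(1,4m-4)$ and $Y\sim\mathrm{Gamma}(2m-1)$, so it is smaller than $m^{-a/2}$ with probability $o(1)$. By Markov's inequality, with high probability at least $m$ of the $2m$ edges ending at a leaf are longer than $m^{-a/2}$. The branches which start with these edges are disjoint. For (c), note that a branch of diameter $r$ contains a point at distance at least $r/3$ from its boundary point, and hence an open ball of radius $r/3$. This ball has mass at least $cr^{2a}$, because $\mathbf e$, and thus the projection $[0,1]\to\Tt$, is $\frac1{2a}$-H\"older.

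We now build a common subtree by choosing one shared label in each of many pairs of matching branches, as Misra and Sullivant~\cite{MS19} did for two trees of the same shape.

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Let $\beta=\frac12-\eps$ and $\gamma=1-\eps$. Then $\beta(1+1/\gamma)<1$, so we can fix $a>1$ and $b$ with $a^2(1+1/\gamma)<b<1/\beta$. For $m\geq3$ we set $n=\lceil m^b\rceil$, so that $m\geq n^\beta$ when $m$ is large.

Let $(\Tt,\mu)$ and $(\Tt',\mu')$ be independent Brownian trees. Given them, let $(\xi_i,\xi'_i)_{i\geq1}$ be i.i.d.\ with law $\mu\otimes\mu'$. By (a), we may take for $T_n$ and $T'_n$ the shapes spanned by $(\xi_i)_{i\leq n}$ and $(\xi'_i)_{i\leq n}$. By Theorem~\ref{thm:mast},
\[ p_m:=\mathbb P\left(\MAST(T_n,T'_n)\geq m\,\middle|\,\Tt,\Tt'\right) \]
tends to $0$ in probability. We restrict $m$ to a deterministic subsequence along which, almost surely, $p_m\to0$ and the event in (b) holds for all large $m$. We fix a realization of $(\Tt,\Tt')$ with these two properties, and for which (c) holds in both trees.

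Suppose that $\Psi:\Tt'\to\Tt$ is a $\gamma$-H\"older homeomorphism; the other direction is symmetric. Let $D_1,\dots,D_m$ be given by (b). The sets $D'_l=\Psi^{-1}(D_l)$ are disjoint branches of $\Tt'$, with diameters at least a constant times $m^{-a/(2\gamma)}$. By (c), there is $c'>0$, independent of $m$, such that
\[ \mu(D_l)\,\mu'(D'_l)\geq c'm^{-a^2(1+1/\gamma)}\qquad(1\leq l\leq m). \]
So with conditional probability at least $1-m\exp\big(-c'm^{b-a^2(1+1/\gamma)}\big)$, which tends to $1$, there is for every $l$ a label $i_l\leq n$ such that $(\xi_{i_l},\xi'_{i_l})\in D_l\times D'_l$.

Since $\Psi$ is a homeomorphism, the points $\xi'_{i_l}$ and the points $\Psi(\xi'_{i_l})\in D_l$ span the same labelled shape. The branches $D_l$ are disjoint and each is attached to the rest of $\Tt$ at a single point, so this shape does not change when we replace $\Psi(\xi'_{i_l})$ by $\xi_{i_l}\in D_l$. Hence $T_n$ and $T'_n$ agree on $\{i_1,\dots,i_m\}$. It follows that $p_m\to1$, a contradiction.
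\end{proof}

\section{Discussion of the results}\label{sec:discussion}

\subsection{Explicit constants}\label{subsec:constants}

\paragraph{The constant $c_k$.}
The log-convexity of $\Gamma$ gives $\Gamma(d/2)^3\leq\Gamma(d)\Gamma(d/4)^2$. Moreover $\Gamma(1/4)^2\pi^{-3/2}=2.36\ldots<3$. By~\eqref{eq:dirichlet},
\[ \Big(\int_\Delta f^{3/2}\Big)^2=\frac{\Gamma(d/2)^3}{\Gamma(d/4)^2}\left(\frac{\Gamma(1/4)^2}{\pi^{3/2}}\right)^d\leq3^d\,\Gamma(d)\leq(6k)^{2k}, \]
so~\eqref{eq:ck} gives $c_k^3\leq(120k)^{2k}$.

\paragraph{Choice of $k$, $N$ and $\eps$.}
We take $k=1000$ and $N=10^{12}\geq5d^2$. Then $c_k\leq10^{3400}$ and $N^{-(k-4)/3}=10^{-3984}$, while $e^2dN^{28}\leq10^{341}$. So~\eqref{eq:choiceN} holds, and Proposition~\ref{prop:moment} is true with $q=10^{36}$. Both theorems therefore hold with $\eps=10^{-37}$. For this value, \eqref{eq:markov} and Jensen's inequality also give
\[ \Pp{\MAST(T_n,T'_n)\geq n^{1/2-\eps}}=O(n^{-1/4})\qquad\text{and}\qquad\Ec{\MAST(T_n,T'_n)}=o(n^{1/2-\eps}). \]

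\subsection{Remarks and open questions}

\paragraph{Other laws for the second tree.}
Proposition~\ref{prop:moment} is uniform in $t$, so Theorem~\ref{thm:mast} remains true if $T'_n$ has any law on $\Bb_n$, as long as it is independent of $T_n$. This uniformity also shortens the proof: in Step~1, we need no information on the tree $t|_{A_j\cap C}$.

\paragraph{The true exponent.}
The parameters above were chosen for convenience, and the value of $\eps$ can be improved. However, the exponent $\frac12-\frac1{4q+2}$ is tied to the order of the moment, which must be large for the gain of Lemma~\ref{lem:dimension} to exceed $d\,\#\Cc$. We do not expect this method to find the true exponent, which remains unknown.

\end{document}
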